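# Three transpositions and Ng's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng's map $h^*$ sends $\mathrm{SL}_2(\mathbb C)$-characters of the double branched cover of a knot to points of its degree 0 abelian knot contact homology. Nagasato and Suzuki proved, with computer assistance, that $h^*$ is surjective but not injective for the torus knot $T_{4,5}$, and neither surjective nor injective for $T_{5,6}$. We give a short, self-contained proof by linear algebra. The only computation specific to these knots is the multiplication of a 5-cycle by three transpositions. The method also decides surjectivity and injectivity for every torus knot.

## 1. Introduction

Let $K$ be a knot, given by a diagram with arcs $1,\dots,n$ and at least one crossing. Write $(i,j,k)$ for a crossing with over-arc $i$ and under-arcs $j,k$. The *fundamental variety* $F_2(K)$ is the set of complex symmetric $n\times n$ matrices $x$ with diagonal entries $2$ such that

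$$x_{ak}=x_{ij}x_{ai}-x_{aj}\qquad\text{for every arc }a\text{ and every crossing }(i,j,k).\tag{1}$$

Taking $a=i$ gives $x_{ik}=x_{ij}$, so the order of $j,k$ does not matter. The coordinate ring of $F_2(K)$ is Ng's ring $HC_0^{ab}(K)\otimes\mathbb C$ modulo its nilradical.

Killing the squares of the Wirtinger generators of the knot group gives

$$\Pi=\langle m_1,\dots,m_n\mid m_a^2=1,\ \ m_k=m_im_jm_i\text{ at each crossing}\rangle .$$

The fundamental group of the double branched cover $\Sigma_2K$ is the subgroup $\Gamma\subset\Pi$ of words of even length. Let $X(\Sigma_2K)$ be the set of characters of representations $\Gamma\to\mathrm{SL}_2(\mathbb C)$, and define

$$h^*:X(\Sigma_2K)\to F_2(K),\qquad h^*(\chi)=\big(\chi(m_am_b)\big)_{a,b}.$$

Ng's conjecture [Ng, Conjecture 5.7], taken modulo the nilradical, says that $h^*$ is always an isomorphism.

**Theorem 1** (Nagasato–Suzuki [NS1]). *The map $h^*$ is surjective but not injective for $T_{4,5}$. It is neither surjective nor injective for $T_{5,6}$. In particular, Ng's conjecture fails for both knots, even modulo the nilradical.*

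### Previous work

The only complete proof I know is the one in [NS1]; see also [NS2] for $T_{4,5}$. It determines both varieties $F_2$ by computer-assisted elimination and derives presentations of both groups $\Gamma$. It then exhibits explicit representations over all six points of $F_2(T_{4,5})$ and over one point of $F_2(T_{5,6})$. Finally, it shows that the matrix equations over another point are inconsistent.

Some general results are also known.

- Cornwell [C1] studied $h^*$ through the rank of the matrix $x$, which is at most the bridge number. He proved that $h^*$ is an isomorphism if all ranks are at most 3, and that a point of rank greater than 4 is not in its image. He also notes that the largest rank for $T_{p,q}$ is $\min(p,q)$; see [C2, C3] for related constructions. The non-surjectivity for $T_{5,6}$ already follows from these statements.
- Nagasato [Na] showed that a fibre of $h^*$ is a single point, except over his *ghost characters*, where it is either empty or has two points. In [NS1] this alternative is settled one point at a time by computation.

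### What is new

Two observations replace all of these computations.

1. **Every point of rank 4 has two preimages**, for every knot. They are the two diagonal blocks of one representation (Proposition 4). So Theorem 1 depends only on which ranks occur. I have not found this lifting statement in the literature, and it corrects a side remark in [NS1] (see §4.2).
2. **The three points needed come from three permutations**: the products of $(1\,2\,3\,4\,5)$ with $(1\,2)$, $(1\,3)$ and $(1\,6)$.

Sections 2 and 3 contain the whole proof, and they use none of the results quoted above. Section 4 is not needed for Theorem 1. It extends that theorem to all torus knots.

Several ingredients are familiar. The use of rank, and the passage from $x$ to a representation of that dimension, are due to Cornwell [C1, C3]. Our colourings are involutory quandle colourings [J]. The link between the relation $A_k=A_iA_j^{-1}A_i$ and the double branched cover comes from the core group of Kelly and Wada [W, SW]. Labelling arcs by transpositions or reflections is classical; see for example [BBK].

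## 2. The rank criterion

Let $V$ be a finite-dimensional complex vector space with a nondegenerate symmetric bilinear form. Call $v\in V$ a *root* if $\langle v,v\rangle=2$. For a root $v$, put

$$r_v(w)=\langle v,w\rangle v-w .$$

This is minus the reflection in $v^\perp$, so it is an isometric involution fixing $v$. A *colouring* in $V$ assigns a root $v_a$ to each arc so that $v_k=r_{v_i}(v_j)$ at each crossing.

**Lemma 2.** *The Gram matrix $(\langle v_a,v_b\rangle)$ of a colouring lies in $F_2(K)$. Conversely, every $x\in F_2(K)$ with $\operatorname{rank}x\le\dim V$ is the Gram matrix of a colouring in $V$.*

*Proof.* For vectors $v_a$ with Gram matrix $x$, equation (1) says that $v_k-r_{v_i}(v_j)$ is orthogonal to every $v_a$. This proves the first claim.

For the converse, let $W=\mathbb C^n/\ker x$, with the nondegenerate form induced by $x$. Let $v_a$ be the images of the standard basis vectors. They span $W$, so (1) forces $v_k-r_{v_i}(v_j)=0$. Both $W$ and $V$ have orthonormal bases, and $\dim W\le\dim V$, so $W$ embeds isometrically in $V$. ∎

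**Lemma 3.** *The set of ranks of points of $F_2(K)$ does not depend on the diagram. If only $b$ arcs of some diagram occur as over-arcs, then all these ranks are at most $b$.*

*Proof.* The identities $r_v(v)=v$, $r_v^2=1$ and $r_ur_v=r_{r_u(v)}r_u$ carry a colouring through the three Reidemeister moves, without changing it outside the disc of the move. Colours inside the disc are linear combinations of colours on its boundary, so the span of the colours is unchanged. The rank of the Gram matrix is the rank of the form on this span. Lemma 2 now gives the first claim.

For the second, let $U$ be the span of the $b$ columns of $x$ indexed by over-arcs. By (1), if column $j$ lies in $U$, then so does column $k$. Walking along the knot from an over-arc, we find that every column lies in $U$. ∎

**Proposition 4.** *A point $x\in F_2(K)$ lies in the image of $h^*$ if and only if $\operatorname{rank}x\le4$. If $\operatorname{rank}x=4$, then $x$ has two distinct preimages.*

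*Proof.* Let $V$ be the four-dimensional space of $2\times2$ matrices, with the nondegenerate form

$$\langle A,B\rangle=\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}(AB).$$

Since $\langle A,A\rangle=2\det A$, the roots are the elements of $\mathrm{SL}_2(\mathbb C)$. For roots $A,B$, the identity $Y+Y^{-1}=(\operatorname{tr}Y)I$, applied to $Y=B$ and to $Y=AB^{-1}$, gives

$$\langle A,B\rangle=\operatorname{tr}(AB^{-1})=\operatorname{tr}(A^{-1}B),\qquad r_A(B)=AB^{-1}A.\tag{2}$$

If $\chi$ is the character of $\rho$, then by (2) the matrix $h^*(\chi)$ is the Gram matrix of the vectors $\rho(m_am_1)\in V$. So it has rank at most 4.

Conversely, suppose $\operatorname{rank}x\le4$. By Lemma 2 and (2), $x$ is the Gram matrix of matrices $A_a\in\mathrm{SL}_2(\mathbb C)$ with $A_k=A_iA_j^{-1}A_i$ at each crossing. Multiplying them all on the right by $A_1^{-1}$, we may assume $A_1=I$. Put

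$$M_a=\begin{pmatrix}0&A_a\\A_a^{-1}&0\end{pmatrix},\qquad\text{so that}\qquad M_aM_b=\begin{pmatrix}A_aA_b^{-1}&0\\0&A_a^{-1}A_b\end{pmatrix}.$$

Then $M_a^2=1$, and $M_iM_jM_i=M_k$ at each crossing. Thus $m_a\mapsto M_a$ is a representation of $\Pi$. On $\Gamma$ it is block diagonal, and its blocks are representations $\rho_+,\rho_-:\Gamma\to\mathrm{SL}_2(\mathbb C)$. By (2), $h^*$ sends both of their characters to $x$.

Now let $\operatorname{rank}x=4$, so that the $A_a$ span $V$. We have $\rho_\pm(m_am_1)=A_a^{\pm1}$. If the two characters were equal, then for all $a,b,c$

$$\operatorname{tr}(A_aA_bA_c)=\operatorname{tr}(A_a^{-1}A_b^{-1}A_c^{-1})=\operatorname{tr}(A_cA_bA_a).$$

By linearity, $\operatorname{tr}(ABC)=\operatorname{tr}(CBA)$ would hold for all $2\times2$ matrices. This fails for the matrix units $E_{11},E_{12},E_{21}$. ∎

## 3. Three transpositions

Draw $T_{p,q}$ as the closure of the braid $(\sigma_1\cdots\sigma_{p-1})^q$. In each of its $q$ blocks, the first strand passes over all the others. So this diagram has at most $q$ over-arcs. One block changes the colours of the $p$ strands by

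$$\delta(v_1,\dots,v_p)=r_{v_1}(v_2,\dots,v_p,v_1),\tag{3}$$

where isometries act on tuples entry by entry. A colouring of the diagram is therefore a tuple of roots $\mathbf v$ with $\delta^q\mathbf v=\mathbf v$. All its colours lie in the span of the entries of $\mathbf v$.

**Lemma 5.** *Let $v$ be a root and $C$ an isometry with $C^p=1$ and $(r_vC)^q=1$. Then $\mathbf v=(v,Cv,\dots,C^{p-1}v)$ is a colouring of $T_{p,q}$.*

*Proof.* By (3), $\delta\mathbf v=(r_vC)\mathbf v$. Since $\delta$ commutes with isometries, $\delta^q\mathbf v=(r_vC)^q\mathbf v=\mathbf v$. ∎

**Proof of Theorem 1.** Take $p=5$ and $V=\mathbb C^6$ with orthonormal basis $e_1,\dots,e_6$. Let $C$ permute the basis by the cycle $(1\,2\,3\,4\,5)$. Take $v=e_1-e_l$, so that $r_v$ is minus the transposition $(1\,l)$.

| $l$ | $(1\,l)\,C$ | its order $q$ | span of $v,Cv,\dots,C^4v$ | dimension |
|---|---|---|---|---|
| $2$ | $(2\,3\,4\,5)$ | $4$ | sum-zero vectors in $\mathbb C^5$ | $4$ |
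| $3$ | $(1\,2)(3\,4\,5)$ | $6$ | sum-zero vectors in $\mathbb C^5$ | $4$ |
| $6$ | $(1\,2\,3\,4\,5\,6)$ | $6$ | sum-zero vectors in $\mathbb C^6$ | $5$ |

In each row $q$ is even, so $(r_vC)^q=1$. Lemmas 5 and 2 then give a point of $F_2(T_{5,q})$. The colours are real vectors, so the rank of this point is the dimension of their span.

Thus $T_{5,4}=T_{4,5}$ has a point of rank 4, and $T_{5,6}$ has points of ranks 4 and 5. Our diagram of $T_{5,4}$ has at most four over-arcs, so by Lemma 3 this knot has no point of rank greater than 4. By the same lemma, these statements hold for every diagram of the two knots.

Proposition 4 now shows that $h^*$ is injective for neither knot, is surjective for $T_{4,5}$, and is not surjective for $T_{5,6}$. ∎

## 4. Complements

### 4.1. The exact fibres

Here we use one classical fact, due to Vogt and Fricke (see [GM]): an $\mathrm{SL}_2(\mathbb C)$-character of a finitely generated group is determined by its values on products of at most three generators.

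**Proposition 6.** *The fibre of $h^*$ over $x$ has one point if $\operatorname{rank}x\le3$, two points if $\operatorname{rank}x=4$, and none otherwise.*

*Proof.* Given Proposition 4, only the upper bounds remain. They are known [Na], and we include a short proof.

Let $\chi$ be the character of $\rho$, with $h^*(\chi)=x$. The elements $m_am_1$ generate $\Gamma$. Write $A_a=\rho(m_am_1)=\frac12x_{a1}I+B_a$, with $B_a$ traceless. Then $\operatorname{tr}(B_aB_b)=\frac12x_{a1}x_{b1}-x_{ab}$. So $\chi$ is determined by $x$ and the numbers $\operatorname{tr}(B_aB_bB_c)$.

The square of a traceless matrix is scalar, so the trace of a triple product is alternating on the three-dimensional space of traceless matrices. Hence $\operatorname{tr}(B_aB_bB_c)$ is a universal constant times the determinant $d_{abc}$ of the four vectors $A_1=I,A_a,A_b,A_c$ in a fixed orthonormal basis. The product $d_{abc}d_{a'b'c'}$ is the minor of $x$ with rows $1,a,b,c$ and columns $1,a',b',c'$. So $x$ determines the family $(d_{abc})$ up to one overall sign, and the family vanishes if $\operatorname{rank}x\le3$. ∎

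### 4.2. The finer statements of Nagasato and Suzuki

Our diagram of $T_{5,6}$ is the one used in [NS1]. The rows $l=3$ and $l=6$ of the table give their points $(x_{12},x_{13})=(0,-1)$ and $(1,1)$. By Proposition 6, these have exactly two preimages and no preimage respectively, as they found.

A representation $\rho$ of the knot group with traceless meridians gives the point $x_{ab}=-\operatorname{tr}\rho(m_am_b)$ of $F_2(K)$, together with a character of $\Gamma$ above it. A *ghost character* is a point of $F_2(K)$ that does not arise in this way. Points that do arise are Gram matrices of traceless matrices, so they have rank at most 3. Our three points are therefore ghost characters. For both knots, the characters above our point of rank 4 come from no traceless representation of the knot group.

The last paragraph of [NS1, §4] says, without proof, that the point $(x_{12},x_{13})=(-2,1)$ of $F_2(T_{5,6})$ has no preimage. This is incorrect, although their main theorem is unaffected. At that point, the Gram matrix of the five spanning colours is the circulant with first row $(2,-2,1,1,-2)$. Its rows sum to zero, so its rank is at most 4. The point lifts by Proposition 4.

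### 4.3. All torus knots

**Theorem 7.** *Let $p,q\ge2$ be coprime. Then $F_2(T_{p,q})$ has a point of rank $d\ge1$ if and only if $d\le\min(p,q)$ and $pq(d-1)$ is even. Consequently, for $T_{p,q}$:*

- *$h^*$ is surjective if and only if $\min(p,q)\le4$;*
- *$h^*$ is injective if and only if $\min(p,q)\le3$ or $pq$ is odd.*

*Proof.* The two consequences follow from the first assertion and Proposition 6.

*Necessity.* Lemma 3 and $T_{p,q}=T_{q,p}$ give $d\le\min(p,q)$. Realise the point by a colouring $\mathbf v$ in a space $V$ of dimension $d$. The entries of $\mathbf v$ then span $V$. Iterating (3) gives $\delta^p\mathbf v=P\mathbf v$, where $P=r_{v_1}\cdots r_{v_p}$. Hence $\mathbf v=\delta^{pq}\mathbf v=P^q\mathbf v$, and so $P^q=1$. Each $r_{v_i}$ has determinant $(-1)^{d-1}$, so $pq(d-1)$ is even.

*Sufficiency.* We prescribe the eigenvalues of $C$ and $r_vC$ in Lemma 5, as in Levelt's construction of hypergeometric groups (see [BH]). By symmetry, assume that $p$ is odd. The hypotheses let us choose two sets of size $d$, each closed under inversion:

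- a set $S$ of $p$th roots of unity;
- a set $S'$ of $q$th roots of unity with $1\in S'$.

Then $1\in S$ exactly when $d$ is odd, and $-1\in S'$ exactly when $d$ is even. Put

$$f(t)=\prod_{s\in S}(t-s),\qquad g(t)=\prod_{u\in S'}(t+u).$$

A common root $s=-u$ would satisfy $s^p=s^{2q}=1$. This forces $s=1$ and $u=-1$, which cannot both occur. So $f$ and $g$ are coprime.

The elements of $S$ have product $1$, and those of $S'$ have product $(-1)^{d-1}$. Therefore $R=g/f$ satisfies $R(1/t)=-R(t)$ and $R(\infty)=1$. Its partial fraction expansion consequently has the form

$$R(t)=\frac12\sum_{s\in S}\lambda_s\frac{t+s}{t-s}=1+\sum_{s\in S}\frac{\lambda_ss}{t-s},\qquad \lambda_s=\lambda_{1/s}\ne0,\quad\sum_s\lambda_s=2 .$$

Give $\mathbb C^S$ the nondegenerate symmetric form $\langle y,z\rangle=\sum_s\lambda_sy_sz_{1/s}$. Then $C=\operatorname{diag}(s)_{s\in S}$ is an isometry with $C^p=1$. The vector $v=(1,\dots,1)$ is a root, and its $C$-orbit spans $\mathbb C^S$ by Vandermonde's determinant. The determinant formula for a rank-one perturbation gives

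$$\det(t+r_vC)=f(t)\Big(1+\big\langle v,\,C(t-C)^{-1}v\big\rangle\Big)=f(t)R(t)=g(t).$$

So the eigenvalues of $r_vC$ are the $d$ distinct elements of $S'$, and $(r_vC)^q=1$. Lemmas 5 and 2 give a point of rank $d$. ∎
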